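\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Fuel Efficient Passive Self-Assembly at the Lowest Possible Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine the lowest temperature at which passive two-handed tile self-assembly can perform fuel efficient universal computation. A simulation of a Turing machine is fuel efficient if it consumes a bounded number of tiles per step. Schweller and Sherman~\cite{SS} obtained such a simulation from pre-built gadgets, using unbreakable bonds and a range of finely balanced attractive and repulsive strengths. We obtain it, with the same asymptotic bounds, at temperature 1, where every glue has strength $1$ except for a single glue of strength $-1$. Each step of the machine is exactly one attachment and one detachment. If the size of the gadgets may depend on the machine, two glue types in total suffice. For systems that start from singleton tiles we show that the lowest temperature is exactly 2. At temperature 1 no tile set can simulate a non-repeating deterministic computation of five or more steps, whatever its glue strengths. At temperature 2 the strengths $-1$, $1$ and $2$ suffice for every machine. All of our simulations are also space efficient and allow nondeterministic machines.
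\end{abstract}

\section{Introduction}

In passive self-assembly the particles of a system never change. They have fixed shapes and fixed surfaces, and all behavior comes from the forces between those surfaces. The standard abstraction is the tile assembly model~\cite{Winf}, in which the particles are unit squares with glues of integer strength on their edges. Two assemblies stick when the glues between them add up to a threshold $\tau$, the \emph{temperature}. The temperature measures the precision that is asked of an implementation, since a system at temperature $\tau$ must tell strength $\tau$ from strength $\tau-1$.

When some glues repel, an attachment can make another part of an assembly fall off. Schweller and Sherman~\cite{SS} used this to edit the tape of a Turing machine in place. Their main theorem gives, for a machine with states $Q$ and alphabet $\Gamma$, a set of $O(|\Gamma||Q|)$ assemblies of constant size that simulates the machine with $O(1)$ tiles of fuel per step. The construction depends on precise strengths. Its basic gadget distinguishes $7/8$ of the threshold from the threshold, which is temperature 8 in integer units, and it is held together by bonds of infinite strength. They also state, without proof, that the gadgets can be replaced by singleton tiles.

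In this paper we ask how much of this precision is needed, and we answer the question for both kinds of initial set.
\begin{itemize}
\item With pre-built gadgets, the theorem of~\cite{SS} holds at temperature 1 with strengths $\pm1$ and one negative glue (Theorem~\ref{thm:one}). With larger gadgets it holds with just two glue types (Theorem~\ref{thm:twoglues}).
\item With singleton tiles, temperature 1 is impossible (Theorem~\ref{thm:lower}).
\item With singleton tiles, temperature 2 suffices, with strengths $-1,1,2$ and one negative glue (Theorem~\ref{thm:two}).
\end{itemize}
In each construction we identify every producible assembly, so the proofs also exclude reactions among garbage, unused fuel and different copies of the tape. We have not optimized the constants, which are much larger than those of~\cite{SS}.

\subsection{Related Work}

Doty, Kari and Masson~\cite{DKM} used negative, non-diagonal glues to simulate Turing machines space efficiently in the seeded model, at the cost of one copy of the tape per step. They also proved that $t$ assembly events leave $\Omega(t)$ tiles permanently bound. From~\cite{SS} we take the model, the definition of simulation, and the plan of a backbone whose data are pried off and replaced by disposable gadgets. Gadgets of this kind were later used to replicate shapes~\cite{Chalk} and to build shapes at constant scale~\cite{LSW}, in both cases at temperature 10 and with unbreakable bonds. Padilla et al.~\cite{Padilla} achieve fuel efficiency at temperature 1, but with active tiles that pass signals.

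Several passive models are known to compute at temperature 1. Doty, Patitz and Summers~\cite{DPS} showed this with non-diagonal negative glues. Patitz, Schweller and Summers~\cite{PSS} introduced the restricted class of glues used in Theorem~\ref{thm:one}, together with the use of a $-1$ glue to force two positive glues to match at once. Patitz et al.~\cite{PRSSW} proved the two-handed model with strengths $-1,0,1$ Turing universal; by Theorem~\ref{thm:lower}, such tile sets cannot simulate step by step in the sense of~\cite{SS}. Becker et al.~\cite{Becker} compute at temperature 1 with synchronous attachments and no detachment. We know of no earlier fuel efficient passive system at temperature 1 or 2.

We also borrow three techniques. Bumps and dents are used in place of glue types in~\cite{Fu,HP}. Groups of tiles that can attach only once they are sufficiently complete appear in~\cite{Cannon}. Greedy merging of subassemblies is used by Doty~\cite{Doty} to decide producibility with nonnegative glues.

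\paragraph{Paper layout.} Section~\ref{sec:defs} gives the model and a description of Turing machines by local rules. Section~\ref{sec:one} contains the temperature 1 construction. Section~\ref{sec:lower} proves the impossibility result for singleton tiles, and Section~\ref{sec:two} matches it at temperature 2.

\section{Definitions and Model}\label{sec:defs}

We use the model of~\cite{SS}, with its rational strengths and threshold 1 rescaled to integer strengths and an integer threshold $\tau\ge1$.

\subsection{Tile Self-Assembly Model}

\paragraph{Tiles and Assemblies.} A tile is a unit square, which may not rotate, with at most one glue on each face and possibly a label. Each glue type has an integer strength. An assembly is a finite nonempty set of tiles at distinct points of $\mathbb Z^2$, taken up to translation. Two abutting faces with the same glue form a \emph{bond} of that strength, and different glues do not interact. A \emph{cut} is a partition of an assembly into two nonempty sets, and its \emph{weight} is the total strength of the bonds between them. An assembly is \emph{stable} if all its cuts have weight at least $\tau$. A glue is \emph{exposed} if it faces an empty position.

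\paragraph{Breaking and Combining.} An assembly may \emph{break} into the two sides of any cut of weight less than $\tau$. Two assemblies may \emph{combine} in any position in which they do not overlap and the bonds between them total at least $\tau$. As in~\cite{SS}, no collision-free approach is required. The result may be unstable, and it may combine further before it breaks.

\paragraph{Producible Assemblies.} An \emph{initial assembly set} $T$ is a finite set of stable assemblies. It is a \emph{tile set} if they are all singletons. The \emph{producible} assemblies are the closure of $T$ under combining and breaking. A producible assembly is \emph{terminal} if it is stable and combines with no producible assembly.

\subsection{Additional Definitions}

\paragraph{Assembly Sequences.} In an \emph{assembly sequence} $S=\langle A_1,\dots,A_t\rangle$, each $A_j$ is producible, and $A_{j+1}$ either is a combination of $A_j$ with a producible assembly or is one side of a break of $A_j$. The sequence is \emph{nascent} if $A_1\in T$, and \emph{$\ell$-focused} if every $A_j$ has a tile labeled $\ell$. Its \emph{fuel} is $\sum_j\max(0,|A_{j+1}|-|A_j|)$. For a partial function $f$ on assemblies, $f'(S)$ lists the values $f(A_j)$ that are defined, in order.

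\paragraph{Turing Machine Simulation.} A machine $M$ has a two-way infinite tape and a set $\delta$ of instructions $(q,a)\to(q',b,d)$, where $d=\pm1$ is the head movement. If $M$ is deterministic then $|\delta|\le|\Gamma||Q|$. A \emph{status} consists of a state, the tape contents and the head position. The head starts at cell 0. We say that $T$ \emph{simulates} $M$ on a given input if some partial function $f$ from producible assemblies to statuses satisfies the following.
\begin{enumerate}
\item For each nascent $\ell$-focused $S$, the list $f'(S)$ is a (partial) run of $M$ that begins with the start status.
\item Every finite such run is $f'(S)$ for some nascent $\ell$-focused $S$.
\item If $M$ can step from $\sigma$ to $\sigma'$, then every $\ell$-focused $S$ with $f'(S)=\langle\sigma\rangle$ is a prefix of an $\ell$-focused $S'$ with $f'(S')=\langle\sigma,\sigma'\rangle$.
\end{enumerate}

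\paragraph{Fuel and Space Efficiency.} The simulation is \emph{fuel efficient} if every nascent $\ell$-focused $S$ has fuel $O(|f'(S)|)$. The \emph{active interval} $I$ of a status is the least interval containing the head, the nonblank cells and cell 0. (We include cell 0 because the label is kept there.) The simulation is \emph{space efficient} if each assembly of such a sequence has size $O(|I|)$, where $I$ belongs to the latest status reached. We write $n$ for the initial value of $|I|$.

\paragraph{Tokens and Rules.} Give each cell $j\in I$ a set of flags $\varphi(j)\subseteq\{-1,0,+1\}$. It contains $-1$ if $j=\min I$, contains $+1$ if $j=\max I$, and contains $0$ if $j=0$. A \emph{record} of a status with state $q$ and head position $i$ has a \emph{head token} $(q,F)$ at cell $i$, and a \emph{symbol token} $(a_j,G_j)$ at each $j\in I$, where $a_j$ is the symbol there. We require $G_j=\varphi(j)$ for $j\ne i$, and $F\cup G_i=\varphi(i)$. The initial record has $F=\{0\}$ and $G_0=\varphi(0)$.

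There is a \emph{rule} for each instruction $(q,a)\to(q',b,d)$ and each pair of flag sets $F,G$ whose union $U$ is not $\{-1,+1\}$. It removes the tokens $(q,F)$ and $(a,G)$ from a cell $i$, and then does one of three things.
\begin{itemize}
\item \emph{Extension}, if $d\in U$. It puts $(b,U\setminus\{d\})$ at $i$, and puts $(\text{blank},\{d\})$ and $(q',\emptyset)$ at $i+d$.
\item \emph{Reduction}, if $U=\{-d\}$ and $b$ is blank. It puts $(q',\{-d\})$ at $i+d$.
\item \emph{Plain move}, otherwise. It puts $(b,U)$ at $i$ and $(q',\emptyset)$ at $i+d$.
\end{itemize}
These are exactly the cases in which $I$ gains cell $i+d$, loses cell $i$, or stays the same. Hence the rules that apply to a record correspond to the instructions that apply to its status, and each yields a record of the resulting status. There are at most $64|\delta|$ rules. No rule yields the initial record, since none creates a head token with flags $\{0\}$.

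\section{Fuel Efficient Universal Computation at Temperature 1}\label{sec:one}

In this section we prove our main result. The implied constants do not depend on the machine or its input.

\begin{theorem}\label{thm:one}
For every Turing machine $M$, deterministic or not, and every input, there is an initial assembly set $T$ that is a fuel efficient and space efficient simulation of $M$ at temperature 1. Further:
\begin{enumerate}
\item[(a)] one glue type has strength $-1$ and all others have strength $1$;
\item[(b)] $T$ consists of at most $128|\delta|$ assemblies of size $O(1)$ and an input tape of size $O(n)$;
\item[(c)] each step of $M$ is one combination followed by one break, which releases a terminal assembly of size $O(1)$, and no other event can occur anywhere in the system.
\end{enumerate}
\end{theorem}

The idea is to carry out a whole rule by a single exchange. A gadget arrives holding the new tokens with strength 4, and it grasps the old tokens with strength 6. The tape holds both with strength 5. Repulsion then pushes the gadget off, and each token stays with the side that holds it more strongly.

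\subsection{Template Assembly Set}

\paragraph{Blocks and Parts.} A \emph{block} is a $54\times54$ square of tiles. Its \emph{core} is what remains when the outer ring of tiles is deleted. A \emph{part} is an edge-connected union of blocks of a common grid, in which every two adjacent tiles share an \emph{internal} bond of strength 1. The internal glue appears nowhere else.

\paragraph{Ports.} The middle 50 tiles of each side of a block are divided into 25 \emph{sites} of two tiles, numbered from the left or from the bottom. The first tile of a site may carry an outward glue. A \emph{port} of type $P$ and strength $s$ occupies $s$ sites, with a glue $(P,j)$ of strength 1 at site $j$. Ports of strength 5 or 6 begin at site 16, and ports of strength 4 begin at site 22. A side has \emph{repulsion} $x\le15$ if sites $1,\dots,x$ carry the negative glue.

\paragraph{Tape.} From here on, rows and columns refer to blocks. Cell $i$ occupies columns $4i,\dots,4i+3$. Its \emph{rail} is a part made of the four blocks in row 0. A token is a single block in row 1. Columns $4i+1$ and $4i+2$ are two alternative \emph{slots} for a symbol token, and column $4i+3$ is the slot for a head token. The \emph{kind} of the rail of cell $i$ is the sign of $i$. The glues are as follows.
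\begin{itemize}
\item Each of the three slots has its own \emph{foot} port of strength 5. It appears on top of every rail and on the bottom of the tokens for that slot.
\item For $d=\pm1$, a \emph{joint} port $J_d$ of strength 5 appears on both ends of the rails of kind $d$, and on the end of rail 0 that faces direction $d$.
\item The top of each token has a \emph{read} port of strength 6 and a \emph{carry} port of strength 4, whose types name the token and its slot. Each rail of nonzero kind has such a pair on top of its first block, naming its kind.
\item The top of the first block of every rail has repulsion 15.
\end{itemize}
A \emph{tape} consists of the tokens of a record, each symbol in either of its slots, on the rails of $I$ and of one further cell at each end. One tile of rail 0 is labeled $\ell$.

\paragraph{Gadgets.} Fix a rule, applied at cell $i$ with movement $d$, and fix the slot of the scanned symbol. The \emph{old parts} are the two tokens removed and, for a reduction, the rail of kind $-d$ at cell $i-d$. The \emph{new parts} are the tokens created and, for an extension, a rail of kind $d$ at cell $i+2d$. A new symbol at cell $i$ takes the vacant symbol slot, and one at cell $i+d$ takes the first. Let $m$ count the old parts, $k$ the new parts, and $k_1$ the new parts outside cell $i$. Put
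\[
x_1=5k_1,\qquad x_0=5m+4k-x_1 .
\]
\begin{center}
\begin{tabular}{l|ccccc}
 & $m$ & $k$ & $k_1$ & $x_0$ & $x_1$\\\hline
plain move & 2 & 2 & 1 & 13 & 5\\
extension & 2 & 4 & 3 & 11 & 15\\
reduction & 3 & 1 & 1 & 14 & 5
\end{tabular}
\end{center}

The \emph{cover} is a part consisting of a bar in row 2 and two or three blocks in row 1. The bar spans all the cells involved and one more column on each side. Two of the blocks, the \emph{heels}, lie in the first columns of cells $i$ and $i+d$, and their bottoms have repulsion $x_0$ and $x_1$. If there is an old or new rail, a third block lies above its first block. The cover has the matching read port above each old part, the matching carry port above each new part, and no other ports.

The cover with the new parts is a \emph{gadget}, and the cover with the old parts is its \emph{waste}. The set $T$ consists of all gadgets and one tape for the initial record. If the rule and slot apply to a tape, the gadget fits on that tape without overlap and binds with strength $6m+5k-x_0-x_1=m+k\ge1$. We call the result a \emph{compound}.

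\subsection{Correctness}

Tapes, gadgets and wastes are connected by positive bonds and have no negative bonds, so they are stable. We must check how compounds break, and that nothing else combines.

\subsubsection{Correct Detachment}

\begin{lemma}\label{lem:rigid}
Let $A$ be a union of parts with at most 26 negative bonds. If every cut of $A$ that splits no part has weight at least 0, then every cut that splits a part has weight at least 1.
\end{lemma}

\begin{proof}
View a cut that splits a part as a coloring of the tiles with two colors. If it cuts 27 internal bonds, we are done. Otherwise every core has a monochromatic row of tiles and a monochromatic column of tiles. Rows cross columns, so all the monochromatic lines of one core have the same color. Adjacent blocks of a part have 52 disjoint lines running through both cores, and one of these is monochromatic. So we obtain one color for each part. Recolor every tile with the color of its part.

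Suppose that $g$ tiles with outward glues change color. The weight of the bonds between parts then rises by at most $g$. Fix a monochromatic row and column in each core. Each of the $g$ tiles has two paths to the fixed line parallel to its side. One goes straight inward, and the other steps to the second tile of the site and then goes straight inward. These $2g$ paths are edge-disjoint, and each contained a cut bond. So the recoloring restores at least $\max(2g,1)$ internal bonds, and lowers the weight by at least 1. The new coloring is constant or is a cut that splits no part, so its weight is at least 0.
\end{proof}

\begin{lemma}\label{lem:break1}
A compound has exactly one cut of weight less than 1. Its sides are the waste and a tape for the record that the rule yields.
\end{lemma}

\begin{proof}
A compound has $x_0+x_1\le26$ negative bonds. By Lemma~\ref{lem:rigid} it suffices to show that, among cuts that split no part, the stated one has weight 0 and the others have positive weight.

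Color the cover white, and let $X$ and $Y$ be the rails of cells $i$ and $i+d$. Each old or new part is bonded only to the cover and to one of $X,Y$. Charge to each of these two rails the bonds of its heel and of its old and new parts. A white rail is charged at least 0. If $X$ is black it is charged at least $5m+4(k-k_1)-x_0=k_1$. If $Y$ is black it is charged at least $4k_1-x_1=-k_1$. All uncharged bonds are positive.

If both rails are white, no negative bond is cut and the weight is positive. If exactly one is black, the joint between them is cut and the weight is at least $5-k_1\ge2$. If both are black, the weight is at least 0. Equality holds exactly when all old parts are white, all new parts are black, and no uncharged bond is cut. This is the stated cut.
\end{proof}

\subsubsection{Correct Attachment}

\begin{lemma}\label{lem:attach1}
Among tapes, compounds, gadgets and wastes, the only combinations are those that form a compound.
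\end{lemma}

\begin{proof}
A combination needs a positive bond, and any positive bond aligns the blocks, rows and cell boundaries of the two assemblies. Call tapes and compounds \emph{hosts}, and call gadgets and wastes \emph{loose}. The rails of a host form an interval of at least three cells, and its two end cells hold no tokens.

A host exposes only upward ports and, for each $d$, one port $J_d$ facing direction $d$. So two hosts cannot bond. Two bonded loose assemblies would overlap in row 2, since each bar extends one column beyond all the ports of its assembly.

Now place a loose assembly against a host, with its heels in cells $i$ and $i+d$. Note that if the host has a rail of kind $e\ne0$ at cell $j$, it also has a rail at $j-e$.

\emph{The host has no rail at $i$.} Then no port belonging to an old part, or to a new part in cell $i$, can be matched. The other $k_1$ new parts, or the carry ports for them, contribute at most 5 each. They contribute only if there is a rail at $i+d$, and then the heel contributes $-5k_1$.

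\emph{The host has a rail at $i$ but not at $i+d$.} Then $i$ is an end cell and holds no tokens. A gadget gains at most 6, from one foot or from reading a rail. A waste gains at most 10, from two feet, since an old rail at $i-d$ would overlap the host. The heel contributes $-x_0\le-11$.

\emph{The host has both rails.} The heels contribute $-5m-4k$. A waste gains at most $5m+4k$. A gadget with an unmatched read port binds with strength at most
\[
6(m-1)+5k-5m-4k=m+k-6\le0 .
\]
So the loose assembly is a gadget with all its read ports matched. Both head tokens of a compound are covered, so the host is a tape, and the rule applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemmas~\ref{lem:break1} and~\ref{lem:attach1}, every producible assembly is a tape, compound, gadget or waste, and wastes are terminal. Gadgets and wastes have at most 24 blocks and no label. So an $\ell$-focused sequence alternates between tapes and compounds, and at each tape it may continue with any applicable rule and with nothing else.

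Let $f$ map the initial tape to the start status and each compound to the status after its step. Leave $f$ undefined elsewhere. The initial tape never recurs, and each choice of rule produces a value of $f$ at once. Conditions 1--3 follow. Each step uses one gadget, and tapes and compounds have $O(|I|)$ blocks.
\end{proof}

\subsection{Two Glue Types}

Without a positive glue nothing combines. Without a negative glue nothing breaks, so an assembly grows with every step and cannot stay within the space bound. The number of glue types in the next theorem is therefore optimal.

\begin{theorem}\label{thm:twoglues}
Theorem~\ref{thm:one} holds with only two glue types, of strengths $1$ and $-1$, if its size bounds are multiplied by $O(\log^2(|\Gamma|+|Q|))$.
\end{theorem}

\begin{proof}
Give the port glues distinct binary words of length $2\lambda$ with exactly $\lambda$ ones, where $\lambda=O(\log(|\Gamma|+|Q|))$. Enlarge the blocks by inserting $2\lambda$ \emph{key} tiles after each site. On every side of a block that lies on the boundary of its part, delete the key tiles. Then, after each port glue, raise bumps of height two in some key positions: restore the deleted tile and add one beyond it, both with internal bonds. On a north or east side the bumps mark the ones of the glue's word, and on a south or west side they mark its zeros. Finally, replace all positive glues by a single type.

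When two port glues touch, their key positions face each other. If the words are equal, each bump enters a dent. If they differ, some position has a one on the north or east side and a zero on the other side, and two bumps overlap. So two parts bond only where they bonded before, and no new combination arises.

In tapes, gadgets and compounds, two different port glues never face each other, so all intended combinations remain possible. The proof of Lemma~\ref{lem:rigid} uses only the cores, the sites, the sides shared within a part, and the connectivity of the parts. These are all intact, so the breaks are unchanged.
\end{proof}

\section{Singleton Tiles at Temperature 1}\label{sec:lower}

In this section we show that the pre-built assemblies of Theorem~\ref{thm:one} cannot be replaced by singletons, even if we give up efficiency.

\begin{theorem}\label{thm:lower}
Let $M$ be a deterministic machine that, on the given input, makes at least five steps and never repeats a status. Then no tile set simulates $M$ at temperature 1, whatever its integer glue strengths.
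\end{theorem}

The reason is that every stable assembly can be reached by a shortcut.

\begin{lemma}\label{lem:four}
Let $T$ be a tile set at temperature 1, let $A$ be a stable assembly of tiles from $T$, and let $t$ be a tile of $A$. Then some assembly sequence leads from $\{t\}$ to $A$ by at most four combinations.
\end{lemma}

\begin{proof}
Write $\omega(X,Y)$ for the total strength of the bonds of $A$ between $X$ and $Y$. Divide $A\setminus\{t\}$ into singletons, and merge two classes whenever $\omega\ge1$ between them. Every class is producible. The process ends with classes $C_1,\dots,C_h$, and since strengths are integers, $\omega(C_i,C_j)\le0$ for $i\ne j$. By stability,
\[
\omega\bigl(C_j,\{t\}\cup C_1\cup\dots\cup C_{j-1}\bigr)\ \ge\ \omega(C_j,A\setminus C_j)\ \ge\ 1,
\]
so the classes can be attached to $t$ in order. In the same way $\omega(C_j,\{t\})\ge1$. So each class contains a neighbor of $t$, and $h\le4$.
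\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $T$ simulates the run $\sigma_0,\sigma_1,\dots$ of $M$. Take a nascent $\ell$-focused sequence with image $\langle\sigma_0,\dots,\sigma_5\rangle$. Extend it by breaks, keeping a labeled tile $t$, until it reaches a stable assembly $A$. Call the result $S$. Its image ends in some $\sigma_p$ with $p\ge5$.

Lemma~\ref{lem:four} gives a second nascent $\ell$-focused sequence that ends at $A$ and has at most five terms. Its image ends in some $\sigma_j$ with $j\le4$. Apply condition 3 to its suffix starting at the last term on which $f$ is defined. This gives an $\ell$-focused continuation from $A$ that adds just $\sigma_{j+1}$ to the image. Append the same continuation to $S$. Then $\sigma_p$ is followed by $\sigma_{j+1}$ with $j+1\le p$, which contradicts condition 1.
\end{proof}

\section{Singleton Tiles at Temperature 2}\label{sec:two}

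In this section we show that one more unit of temperature removes the obstacle.

\begin{theorem}\label{thm:two}
For every Turing machine $M$, deterministic or not, and every input, there is a tile set of size $O(|\delta|+n)$ that is a fuel efficient and space efficient simulation of $M$ at temperature 2. One glue type has strength $-1$ and all others have strength 1 or 2. Building the input takes $O(n)$ fuel, each step takes $O(1)$ fuel, and everything that detaches from the tape is terminal and has size $O(1)$. The implied constants are absolute.
\end{theorem}

Here the gadgets must grow on the tape. The basic operation is a \emph{sweep}. It starts from a \emph{control token}, builds a scaffold over a few cells, and creates and reads tokens beneath the scaffold. All but one of the bonds between what will leave and what will stay are canceled by negative bonds placed next to them. The scaffold then falls off, together with the tokens it has read.

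\subsection{Template Tile Set}

\paragraph{Pieces.} A \emph{piece} is a path of tiles whose types occur nowhere else. Each consecutive pair is joined by its own glue of strength 2. We specify a path by listing its ends and corners. A \emph{fragment} is a subpath of a piece, possibly the whole piece.

Glues of strength 1 are \emph{weak}. Each weak glue appears as an \emph{input} on faces of one direction and as an \emph{output} on faces of the opposite direction. Every piece except the base, defined below, has two \emph{end inputs}, one on its first tile and one on its last. Some pieces also have a \emph{pry}, which is a tile with one further input and a negative glue.

The weak glues called feet, grips and data glues are \emph{public}. All others are \emph{private}. When an input is said to come from another piece, we put a fresh glue on those two faces.

\paragraph{Slots.} Coordinates now refer to tiles. Slot $s$ occupies columns $10s,\dots,10s+4$, and cell $i$ has slots $7i+1,\dots,7i+6$, which we call its slots $1,\dots,6$. The slots $7i$ are the \emph{joints} between cells. We describe everything relative to the slot concerned, for a sweep that moves right. A sweep that moves left uses the mirror image under $x\mapsto4-x$. Mirroring exchanges left with right feet and left with right grips, and it uses a second version of the lower foot and lower grip.

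\paragraph{Tokens.} A token consists of the pieces $u,v,w,z$ of Table~\ref{tab}. It has four outputs besides those used within it: a left grip on the west of $(0,1)$, a right grip on the east of $(4,1)$, a data glue on the north of $(2,3)$, and a private \emph{done} glue on the north of $(3,3)$. It also has a negative glue on the north of $(4,3)$. The data glue names the value of the token. A token and its mirror image have the same outline, feet, grips and data glue.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
piece & path & end inputs (first; last) & pry (input; negative)\\\hline
$u$ & $(0,3),(0,0)$ & N trigger; W left foot & \\
$v$ & $(1,1),(4,1),(4,0)$ & W $u$; E right foot & \\
$w$ & $(1,2)$ & W $u$; S $v$ & \\
$z$ & $(1,3),(4,3),(4,2)$ & S $w$; S $v$ & $(1,3)$: W $u$; N\\\hline
roof & $(2,4),(0,4),(0,8),(e,8),(e,7),$ & S data; W right grip & \\
 & $(3,7),(3,4),(5,4),(5,1)$ & & \\
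filler & $(x,6)$ & W previous piece; N roof & \\\hline
anchor post & $(4,0),(4,6)$ & E right foot; N roof & \\
anchor hook & $(5,5),(5,1),(6,1),(6,6)$ & N filler; N roof & $(5,1)$: W post; S\\\hline
trigger & $(0,6),(0,4)$ & W filler; E roof & \\
post & $(3,4),(3,6)$ & S done; N roof & \\
hook & $(4,5),(4,4),(5,4),(5,6)$ & N filler; N roof & $(4,4)$: W post; S\\\hline
reader & $(-2,5),(-2,1),(-1,1),$ & N filler; S data & $(-1,1)$: E left grip; S\\
 & $(-1,4),(2,4)$ & & \\
closer & $(3,4),(5,4),(5,1),(6,1),(6,6)$ & W reader; N roof & $(5,1)$: W right grip; S\\\hline
release & $(e{+}1,6),(e{+}1,9),(-1,9),$ & W filler; N filler & $(-1,1)$: E left grip; S\\
 & $(-1,1),(-2,1),(-2,10),$ & & \\
 & $(e{+}2,10),(e{+}2,5),(e{-}1,5)$ & &
\end{tabular}
\caption{The pieces. Each input is given by its face, followed by its glue or the piece that supplies it.}\label{tab}
\end{table}

\begin{figure}[t]
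\centering
\begin{minipage}{0.62\textwidth}
\begin{verbatim}
10  xxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxx
 9  xxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxx
 8  xxRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRxx
 7  xxR..RRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRRxx
 6  xxR..R..........pfdff.......sfffcRRpfdffxx
 5  xxR..R..........pdd.r.......s...cRRpddxxxx
 4  xxRRRRRR........pdd.rrrrrssss...cRRpdd....
 3  xxoooooR........pdd.rroooooss...uzzzz.....
 2  xxoooooR........pdd.rroooooss...uw..z.....
 1  xxoooooR........pdd.rroooooss...uvvvv.....
 0  ##o...o#####....p#####o...o#####u...v#####
-1  .#######...#######...#######...#######...#
      0         10        20        30
\end{verbatim}
\end{minipage}
\caption{A sweep just before it breaks, with a start token, an anchor, one removal and one creation. The letters mark the roof (\texttt R), release (\texttt x), fillers (\texttt f), posts (\texttt p), hooks (\texttt d), reader (\texttt r), closer (\texttt s), trigger (\texttt c), old tokens (\texttt o), the new token, and the rail (\texttt{\#}).}\label{fig}
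\end{figure}

\paragraph{Rails.} A cell other than cell 0 is a \emph{rail token}, which sits in a joint. It is a token with no right grip, whose piece $v$ is lengthened to the \emph{rail}
\[
(1,1),(4,1),(4,0),(69,0),(69,-2),(1,-2),(1,-3),(0,-3),(0,-2).
\]
The last input of the rail is a \emph{lower foot} on the west of $(0,-2)$. It has a \emph{lower grip} output on the west of $(0,-3)$.

In each slot $j=1,\dots,6$, the rail leaves row 0 to form a \emph{pit}
\[
(10j-1,0),(10j-1,-1),(10j+5,-1),(10j+5,0).
\]
The first of these tiles has a left foot output to the east, and the last has a right foot output to the west. For the next joint, $(69,0)$ has a left foot output and $(69,-2)$ has a lower foot output, both to the east. Tiles with foot outputs are called \emph{rims}. Every rim also carries the negative glue, facing north in row 0 and south in row $-2$.

Cell 0 is the \emph{base}, the piece $(9,0),(5,0),(5,-2),(69,-2),(69,0),(15,0)$ with pits in slots $2,\dots,6$. It has rims for a joint at its right end, and their mirror images at its left end. Its end tiles $(9,0)$ and $(15,0)$ serve as the rims of slot 1, but their two foot glues are private. One tile of the base is labeled $\ell$.

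A \emph{tape} consists of the base, a chain of rail tokens on either side, and tokens in some of the pits. Exactly one of these is a control token. Slot 6 of the base holds a token, the \emph{lock}, that is never removed.

\paragraph{Sweeps.} A sweep is attached to the value of a control token, its \emph{start token}. It has a direction and a list of target slots in that direction, each marked for creation or removal. Its pieces come in the following order (Figure~\ref{fig}).
\begin{enumerate}
\item The roof, placed relative to the start token. Over each creation slot, its lower strand makes the detour $(2,7),(2,4),(1,4),(1,7)$, with a negative glue on the south of $(1,4)$.
\item In the next slot, the anchor post, a filler at $(5,6)$, and the anchor hook.
\item For each target, from nearest to farthest, a row of fillers continuing from the previous piece, and then one of the following.
\begin{itemize}
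\item \emph{Creation.} The fillers end at $(-1,6)$. Then come the trigger, $u,v,w,z$, the post, a filler at $(4,6)$, and the hook. Each creation has its own copies of $u,v,w,z$.
\item \emph{Removal.} The fillers end at $(-2,6)$. Then come the reader and the closer.
\end{itemize}
\item Two more fillers, the second of which defines the column $e$, and the release, placed relative to the start token.
\end{enumerate}
The pieces other than $u,v,w,z$ form the \emph{scaffold}. To remove a rail token, we lengthen the closer to
\[
(3,4),(5,4),(5,1),(70,1),(70,-4),(-1,-4),(-1,-3),(-2,-3),(-2,-5),(71,-5),(71,6),
\]
with a detour $(10j,1),(10j,0),(10j+4,0),(10j+4,1)$ into each pit. It thus covers every foot output of the rail. Its pry is $(-1,-3)$, with a lower grip input to the east and the negative glue to the north.

A sweep may \emph{branch} at a removal. There are then several readers, all taking the same input from the filler, and each is followed by its own copies of the remaining pieces. The branches have the same geometry and share the outputs of the roof. They differ in the values that they read and create.

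We use sweeps only under the following conditions. The anchor slot and the creation slots are vacant, and each has its rims by the time it is reached. Exactly one control token is created. A rail token is created or removed only by a sweep that moves away from cell 0 on that side. A removed rail is outermost, and its pits stay empty throughout the sweep.

\paragraph{The First Sweep.} The first sweep moves right from slot 1 of the base and has no start token. Its roof is $(0,0),(0,8),(e,8),(e,7),(4,7),(4,0)$, with the usual detours. The two end inputs of this \emph{first roof} are the private feet of the base. It has a private output on the west of $(0,1)$, which the release uses in place of a left grip. The sweep creates a control token in slot 3 and the lock in slot 6.

\subsection{Correctness}

A \emph{host} is a tape together with an initial segment, possibly empty, of the sweep of its control token. The base together with a nonempty initial segment of the first sweep is also a host. The \emph{waste} of a completed sweep consists of its scaffold, its start token and the tokens it removes. Table~\ref{tab} shows that each piece fits on the host that precedes it and binds with strength exactly 2: its end inputs are matched, and its pry, if any, contributes $1-1$.

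\subsubsection{Correct Detachment}

\begin{lemma}\label{lem:break2}
A host without a release is stable. A host with a release has exactly one cut of weight less than 2, which separates the waste from a tape. Wastes are stable.
\end{lemma}

\begin{proof}
In a graph with positive integer weights, the property that every cut has weight at least 2 is preserved when we add an \emph{ear} (a path with both ends in the graph), or a pendant path of edges of weight 2. The positive bonds of a host can be built from the base in this way. For an existing token, add the path from foot to foot, then the rest of $u$, then $w$ and $z$. Each piece of the current sweep is an ear. So a cut of weight less than 2 must cut a negative bond.

Let $K$ consist of the base and all complete tokens that are to remain after the sweep. Every negative bond joins $K$ to the scaffold. It lies on a $2\times2$ square whose other three edges are positive bonds. These are the squares, each listed with its negative bond between the last tile and the first:
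\[
\begin{array}{ll}
\text{reader, release:} & (-1,1),(0,1),(0,0),(-1,0)\\
\text{closer, anchor hook:} & (5,1),(4,1),(4,0),(5,0)\\
\text{closer of a rail:} & (-1,-3),(0,-3),(0,-2),(-1,-2)\\
\text{new piece } z\text{:} & (1,3),(0,3),(0,4),(1,4)\\
\text{hook:} & (4,4),(3,4),(3,3),(4,3).
\end{array}
\]
The squares are edge-disjoint. Form a graph $H$ by deleting each negative bond and subtracting 1 from the other three edges of its square. A cut crosses a square an even number of times, so what was taken from one square contributes 0 or 2 to the cut. Hence a cut of weight at most 1 in the host has weight at most 1 in $H$.

Say that two tiles are \emph{tied} if no cut of weight at most 1 in $H$ separates them. This is an equivalence relation. If the ends of a path in $H$ are tied, all its tiles are tied to them. The tiles of $K$ are tied to each other, because their construction by ears survives in $H$. The tiles of the roof are tied by their bonds of strength 2. (For the first roof we leave out the end tile $(0,0)$.)

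Suppose first that there is no release. Then the start token is tied to $K$ through its two feet, and the roof is an ear on it, or on the base. So the roof is tied to $K$. The pry of each hook lies on a path roof--filler--hook--roof in $H$. The pries of a reader and its closer lie on a path roof--filler--reader--closer--roof. If the closer has not yet arrived, the pry of the reader lies on a path from the roof through the filler, the reader, the token being read and its far foot, to $K$. So both ends of every negative bond are tied to $K$, and the host is stable.

Now suppose that the release is present. It lies on a path roof--filler--release--filler--roof, and every reader has its closer. So each negative bond has one end in $K$ and the other tied to the roof. A cut of weight at most 1 must therefore separate $K$ from the roof. Let $W$ be the waste, which is the complement of $K$. Each square contains exactly one positive bond between $K$ and $W$. The only such bond in no square is the far foot of the start token, or of the first roof. So the cut $(K,W)$ has weight 1. The end of that foot in $W$ is tied to the roof, so every cut of weight at most 1 cuts this foot, and hence no other edge of $H$.

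It remains to see that $K$ and $W$ are each connected in $H$, for then the cut is $(K,W)$. We know this for $K$. In $W$ each piece is connected. Each scaffold piece keeps a bond to the roof or to a filler, and each token is connected and keeps its data bond.

Finally, $W$ has no negative bonds and is connected, and each of its weak bonds lies on a cycle. For the scaffold these are cycles through the roof. Each token has its four pieces bonded pairwise and has at least two bonds to the scaffold. So $W$ is stable.
\end{proof}

\subsubsection{Correct Attachment}

\begin{lemma}\label{lem:attach2}
Among fragments, hosts and wastes, the only combinations are the following: two consecutive fragments of one piece; the whole base with the whole first roof; and a host with a whole piece that comes next in its sweep, in its intended place.
\end{lemma}

\begin{proof}
\emph{Two fragments.} A bond of strength 2 joins consecutive fragments of one piece. Otherwise two weak bonds are needed. If one of them is private, the two pieces are placed as they are in a sweep. There no two pieces share two weak bonds, except the base and the first roof. Those two bonds are at the ends of both pieces, so both are whole.

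Suppose that both bonds are public. Only roofs and readers have two public inputs, a data glue and a grip, and no piece has both as outputs. So each piece supplies an input of the other. The only pieces with both public inputs and public outputs are of the form $u$ or $v$, and their public inputs are feet. Both pieces thus have foot outputs and are rails. Each would then lie one cell beyond the other, which is impossible.

\emph{Two hosts.} The only inputs that a host exposes are the trigger inputs of complete tokens. If one of these met a trigger of another host, both hosts would have a rim at position $(-1,0)$ of that slot, and they would overlap.

\emph{A fragment and a host.} Whenever the input of a pry is matched, so is its negative glue. Indeed, in a host each grip lies next to its rim, each post stands at its rim or on its token, and a piece $u$ still waiting for $z$ lies under the detour of its roof. So a pry contributes at most 0.

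The only output of a fragment that can be matched is that of a trigger. To reach strength 2, such a fragment also needs one of its private inputs, which places it over a creation slot of the current sweep. That slot is vacant until its trigger has arrived, so the output is not matched after all.

Hence both end inputs are matched, and the fragment is a whole piece. It is not the first roof, since once slot 1 is vacant the lock repels that roof at $(1,4)$ in slot 6. Any other roof needs the data glue of a control token. During a sweep the current roof covers that glue on both the old and the new control token. So the host is a tape, and the roof is that of its control token.

Every remaining piece has a private input from the piece before it. Apart from the done glue, such an output is exposed only while that piece is the latest to have arrived. A post that uses a done glue also needs an input from the roof. This places it over a creation slot of the current sweep, whose token must then be the one just completed. In every case the piece is the next one.

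\emph{A waste and anything.} In a waste, the scaffold covers the tops and grips of all the tokens and the foot outputs of a removed rail. So the only exposed positive glues are foot inputs and, for each creation, one trigger output and one done input. In particular, two wastes cannot bond.

A tile that matches a foot input is a rim. Its negative glue then meets the pry beside that foot, except at the far foot of the start token or first roof. So the feet contribute at most 1 in total. A fragment with foot outputs has no trigger input or done output, and any other fragment has at most one of these two. So no fragment attaches.

If a host matches the trigger output or done input of some creation, it contains a complete token from that creation in the corresponding position. The negative glues of that token at $(1,3)$ and $(4,3)$ then meet the roof and the hook. So each creation contributes at most 0, and no host attaches.
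\end{proof}

\subsection{Running the Machine}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We represent a record by a tape that covers $I$ and two further cells at each end. Symbol tokens use slot 5 of their cell. Control tokens use slot 3, which leaves slots 2 and 4 for anchors. Head tokens are control tokens. A rule $\rho$ with movement $d$ is applied at cell $i$ by the following sweeps.
\begin{enumerate}
\item The head token sweeps right and removes the symbol token of cell $i$. There is one branch for each rule with this head token, and its reader accepts the symbol token of that rule. The branch for $\rho$ creates a control token $(\rho,1)$ at cell $i+1$.
\item The token $(\rho,1)$ sweeps left. At cell $i$ it creates the new symbol token, if there is one, and a control token $(\rho,2)$.
\item For a plain move or an extension, $(\rho,2)$ sweeps in direction $d$ and creates the new head token at cell $i+d$. For an extension it also creates the blank token there, and the rail token of cell $i+3d$.
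\item For a reduction, $(\rho,2)$ sweeps in direction $-d$, creates a control token $(\rho,3)$ at cell $i-d$, and removes the rail token of cell $i-2d$. Then $(\rho,3)$ sweeps in direction $d$ and creates the new head token at cell $i+d$.
\end{enumerate}
The input is built by $O(n)$ further sweeps, each with its own control value, starting from the token left by the first sweep. Each moves the control token by one cell, first creating that cell if it is missing. The token walks right to $\max I+2$, walks left to $\min I-2$ while creating the symbol tokens, and returns to cell 0 as the initial head token.

All these sweeps meet the conditions stated above and have bounded length. Counting branches, there are $O(|\delta|+n)$ of them. Let $T$ be the set of the tiles of the base and of all their pieces.

Fragments are stable. By Lemmas~\ref{lem:break2} and~\ref{lem:attach2}, every producible assembly is a fragment, a host reached by these sweeps, or a waste, and wastes are terminal. No waste contains the label. So a nascent $\ell$-focused sequence grows the base, attaches the first roof, and then performs sweeps one piece at a time. Every piece is producible. Once the base is complete, the only choice is that of the reader in sweep 1. Exactly the applicable rules are available there, and the sequence can be continued at every other point.

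Let $f$ map the labeled singleton to the start status. Let it map each host whose latest piece is a reader of sweep 1 to the status that the chosen rule yields, and leave it undefined elsewhere. Conditions 1--3 follow. The base and the input take $O(n)$ fuel, each step takes at most four sweeps of bounded size, and every host has size $O(|I|)$.
\end{proof}

\end{document}
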